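\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ren}{{\mathbb R}^N}
\newcommand{\E}{{\mathcal E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{The exact scope of symmetrization for\\ nonlinear fractional diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when Schwarz symmetrization gives a comparison of mass concentrations for the equation $u_t+(-\Delta)^{\sigma/2}A(u)=0$ in $\ren$, with $0<\sigma<2$ and $N>\sigma$. Such a comparison has been stated for every concave $A$, and the best constants for fractional fast diffusion were derived from it. We prove that it holds for all data if and only if $A$ is linear. For $A(u)=u^m$, $m<1$, it fails even for the $L^\infty$ norm, with characteristic functions as data. We then find the principles that replace it. For $(N-\sigma)/N<m<1$, a radially decreasing datum $v_0$ dominates all its rearrangements at all times if and only if $|x|^{N+\sigma}v_0^{1-m}$ is nondecreasing. Comparison with solutions of this kind gives the optimal smoothing and extinction constants, also for operators with measurable kernels. A weaker comparison, tested on superharmonic functions, holds for all data if and only if $A$ is concave. For arbitrary $A$, concentrations can be compared with those of an explicit discrete radial equation.
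\end{abstract}

\section{Introduction}\label{sec.intro}

Symmetrization reduces an a priori estimate to the study of one radial solution, which plays the role of worst case. For elliptic equations the model result is due to Talenti \cite{Talenti}. Its parabolic form, due to Bandle \cite{Bandle} and V\'azquez \cite{V82}, is a comparison of mass concentrations. If $u$ and $v$ solve $u_t=\Delta A(u)$ with data $u_0$ and $u_0^\#$, the spherical decreasing rearrangement of $u_0$, then
\begin{equation}\label{comp}
\int_{B_r}u^\#(x,t)\,dx\le\int_{B_r}v(x,t)\,dx\qquad\text{for all } r,t>0 .
\end{equation}
This is true for every increasing nonlinearity $A$. It is the basis of the theory of optimal smoothing effects developed in \cite{Vbook}.

Here we are concerned with the nonlocal equation
\begin{equation}\label{eq}
u_t+(-\Delta)^{\sigma/2}A(u)=0,\qquad x\in\ren,\ t>0,\qquad 0<\sigma<2 .
\end{equation}
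For $A(u)=u^m$ it is the fractional porous medium equation if $m>1$, and the fractional fast diffusion equation if $m<1$, see \cite{pqrv}. Symmetrization for the fractional Laplacian began with the linear elliptic results of Di Blasio and Volzone \cite{DBV}. V\'azquez and Volzone \cite{VV1} showed by an example that \eqref{comp} can fail for \eqref{eq} when $A$ is convex, and stated that it holds whenever $A$ is concave. In \cite{VV2} they deduced from this statement the best constants in the smoothing effects and in the extinction time of fast diffusion. They also asked how to treat more general operators, and how to perform the comparison for general $A$. Linear equations with general kernels were later treated in \cite{FV,FPV}. Recent work on smoothing effects for \eqref{eq} includes \cite{BPQ,CGM}.

\medskip

\noindent{\sc Main results.} Our first result is that the comparison theorem for concave nonlinearities, as stated in \cite{VV1} and in \cite[Theorem 2.1]{VV2}, is false. \emph{Inequality \eqref{comp} holds for all data if and only if $A$ is linear} (Theorem \ref{thm.linear}). For every $m<1$ there is a bounded set $E$ such that the solution with datum $\chi_E$ has, at some time, a larger supremum than the solution with datum $\chi_{E^\#}$ (Theorem \ref{thm.sup}). The reason is that a ball receives mass by jumps from its whole exterior, at a rate proportional to $A(u)$. When $A$ is concave, this inflow increases if the exterior mass is mixed on a small scale. We know of no earlier correction of the statement.

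The rest of the paper rebuilds the theory. Let
\[
m_c:=(N-\sigma)/N .
\]
Our main positive result, Theorem \ref{thm.worst}, identifies all the worst cases in the range $m_c<m<1$. \emph{A radially decreasing datum $v_0$ satisfies \eqref{comp} against all its rearrangements if and only if}
\begin{equation}\label{flat0}
|x|^{N+\sigma}\,v_0(x)^{1-m}\quad\text{\emph{is nondecreasing in} } |x| .
\end{equation}
Thus no compactly supported datum is a worst case, and the integrable datum $(1+|x|^2)^{-a/2}$, $a>N$, is one exactly when $a\le (N+\sigma)/(1-m)$. The delicate point is that \eqref{flat0} is preserved by the flow. This does not follow from scaling. We obtain it from a pointwise inequality for the fractional Laplacian of radial functions, Lemma \ref{lem.key}.

The self-similar solutions used in \cite{VV2} satisfy \eqref{flat0}. We can therefore prove that the optimal constants announced there are correct. They remain valid for all symmetric measurable kernels which are comparable to that of the fractional Laplacian and lie above it (Theorem \ref{thm.opt}).

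For data that do not satisfy \eqref{flat0} we give two further principles. A comparison tested on radial superharmonic functions holds for all data \emph{if and only if $A$ is concave} (Theorem \ref{thm.pot}). It shows that symmetrization does not decrease the Riesz potential, the $\dot H^{-\sigma/2}$ norm or the extinction time. For an \emph{arbitrary} increasing $A$, concentrations can be compared with those of a nearest-neighbour equation on concentric shells (Theorem \ref{thm.chain}). A change of equation is needed here: slowing down and dilating the radial solution of \eqref{eq}, by a factor independent of $A$, does not restore \eqref{comp}.

We do not use the extension method of \cite{VV1}. The first step of our positive results, Lemma \ref{lem.flux}, follows the direct approach of Ferone and Volzone \cite{FV}, which is based on the Riesz rearrangement inequality. We assume $N>\sigma$ throughout.

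\section{Preliminaries on symmetrization and mild solutions}

\subsection{Mass concentration}

Let $X$ be the set of nonnegative functions in $L^1(\ren)\cap L^\infty(\ren)$. A function is \emph{rearranged} if it is nonnegative, radial and nonincreasing in $|x|$. Radial functions are also regarded as functions of the radius. We write $f\prec g$ if
\[
\int_{B_r}f^\#\,dx\le\int_{B_r}g^\#\,dx\qquad\text{for all } r>0 .
\]
This implies $\|f\|_q\le\|g\|_q$ for $1\le q\le\infty$, and $\int\varphi f\le\int\varphi g^\#$ for every rearranged $\varphi$. We use the Hardy--Littlewood and Riesz inequalities and the $L^1$ contractivity of $f\mapsto f^\#$, see \cite{LL}. The letter $e$ denotes a unit vector.

\subsection{Mild solutions}\label{sec.mild}

Put $L=(-\Delta)^{\sigma/2}$, let $J(z)=c_{N,\sigma}|z|^{-N-\sigma}$ be its kernel, and let
\[
\E(w,\varphi)=\frac12\iint (w(x)-w(y))(\varphi(x)-\varphi(y))\,J(x-y)\,dx\,dy .
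\]
Let $H=\dot H^{\sigma/2}$ be the Hilbert space of all $w\in L^{2N/(N-\sigma)}$ with $\E(w,w)<\infty$. Then $X$ is contained in the dual space $H^*$. We recall the P\'olya--Szeg\H o inequality $\E(w^\#,w^\#)\le\E(w,w)$, see \cite{AL}.

A \emph{diffusivity} is a continuous, strictly increasing function $A$ on $[0,\infty)$ with $A(0)=0$. Our positive results compare \eqref{eq} with any more diffusive equation
\begin{equation}\label{eqK}
u_t+L_K\widehat A(u)=0,\qquad L_Kw(x)=\mathrm{P.V.}\!\int (w(x)-w(y))K(x,y)\,dy .
\end{equation}
Here $\widehat A$ is a diffusivity, $K$ is measurable and symmetric, and we always assume that
\begin{equation}\label{hyp}
\widehat A-A\ \text{ is nondecreasing},\qquad J(x-y)\le K(x,y)\le\Lambda J(x-y)
\end{equation}
for some $\Lambda$. No estimate will depend on $\Lambda$. Equation \eqref{eq} is itself of this form. We denote by $\E_K$ the bilinear form with kernel $K$.

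We recall the standard construction of solutions \cite{BS,CL,pqrv}, which is also the one used in \cite{VV1,VV2}. For $f\in X$ and $\tau>0$ there is a unique $u\in X$ such that $\widehat A(u)\in H$ and
\begin{equation}\label{res}
\int u\varphi+\tau\,\E_K(\widehat A(u),\varphi)=\int f\varphi\qquad\text{for all }\varphi\in H .
\end{equation}
The function $w=\widehat A(u)$ is the minimizer of $\frac\tau2\E_K(w,w)+\int\Psi(w)-\int fw$, where $\Psi'=\widehat A^{-1}$ and $\Psi(0)=0$. The resolvent $f\mapsto u$ is an order preserving contraction in $L^1$, and it does not increase any $L^q$ norm. As $\tau\to0$, its iterates converge in $L^1$, locally uniformly in time, to the \emph{mild solution} of \eqref{eqK}. Nonnegative $L^1$ data are reached by density.

For equation \eqref{eq} we denote the resolvent by $R_\tau$ and the solution by $S_tu_0$. The following properties pass from $R_\tau$ to $S_t$.

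\smallskip

\noindent (S1) \emph{$R_\tau$ and $S_t$ preserve rearranged functions.} Indeed, for rearranged $f$ the above functional does not increase under rearrangement, and its minimizer is unique.

\smallskip

\noindent (S2) \emph{$S_t$ is a contraction on $X$ for the norm of $H^*$.} To see this, test the difference of two equations \eqref{res} with $L^{-1}(u_1-u_2)$.

\smallskip

\noindent (S3) \emph{If $u_0\in X$, $\varphi\in H$ and $L\varphi\in L^1\cap L^\infty$, then}
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi\,S_tu_0=-\int A(S_tu_0)\,L\varphi\qquad\text{for all } t\ge0,
\end{equation}
and the right-hand side is continuous in $t$.

\smallskip

If $A(u)=u^m$ with $m_c<m<1$, mass is conserved. Indeed, with a cutoff $\varphi(x/R)$ the right-hand side of \eqref{weak} is $O(R^{N(1-m)-\sigma})$, by H\"older's inequality.

\subsection{The flux through a sphere}

For $0\le s<1$ let $\theta(s)$ be the mean of $J(e-y)$ over $|y|=s$. Since $J$ is subharmonic away from the origin, $\theta$ is \emph{increasing}. Also $\theta(s)\le C(1-s)^{-1-\sigma}$. By symmetry and homogeneity, the mean of $J(x-y)$ over $|y|=r$ equals
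\begin{equation}\label{mean}
r^{-N-\sigma}\theta(|x|/r)\ \text{ if } |x|<r,\qquad |x|^{-N-\sigma}\theta(r/|x|)\ \text{ if } |x|>r .
\end{equation}
Define
\[
\omega_r(x)=\int_{B_r^c}J(x-y)\,dy\ \text{ if } |x|<r,\qquad \omega_r(x)=\int_{B_r}J(x-y)\,dy\ \text{ if } |x|>r .
\]
From \eqref{mean} we see that, as functions of $|x|$,
\begin{equation}\label{omega}
\omega_r\ \text{ increases in } B_r,\qquad |x|^{N+\sigma}\omega_r\ \text{ decreases outside } B_r .
\end{equation}
The \emph{flux} of a rearranged function $w$ through $\partial B_r$ is
\begin{equation}\label{flux}
\Phi_r[w]=\int_{B_r}\int_{B_r^c}(w(x)-w(y))J(x-y)\,dy\,dx=\int|w-l|\,\omega_r\,dx\in[0,\infty],
\end{equation}
where $l$ is any number between the one-sided limits of $w$ at $r$. We put $\Phi_0=0$. If $\psi$ is rearranged and vanishes at infinity, and $r(l)$ is the radius of $\{\psi>l\}$, the layer cake formula gives
\begin{equation}\label{cake}
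\E(w,\psi)=\int_0^\infty\Phi_{r(l)}[w]\,dl .
\end{equation}
By Fatou's lemma, $u\mapsto\Phi_r[A(u^\#)]$ is lower semicontinuous in $L^1$.

\begin{lemma}\label{lem.flux}
Assume \eqref{hyp}. The solution of \eqref{res} satisfies, for every $r>0$,
\begin{equation}\label{fluxell}
\int_{B_r}u^\#+\tau\,\Phi_r[A(u^\#)]\le\int_{B_r}f^\# .
\end{equation}
Every mild solution of \eqref{eqK} satisfies, for $r>0$ and $0\le t_1<t_2$,
\begin{equation}\label{fluxpar}
\int_{B_r}u^\#(t_2)+\int_{t_1}^{t_2}\Phi_r[A(u^\#(t))]\,dt\le\int_{B_r}u^\#(t_1) .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be a set of finite measure of the form $\{u>k\}$ or $\{u\ge k\}$, and put $w=A(u)$. Test \eqref{res} with nondecreasing Lipschitz functions of $\widehat A(u)$ which converge boundedly to $\chi_E$. Fatou's lemma and \eqref{hyp} give
\[
\int_Eu+\tau\int_E\int_{E^c}(w(x)-w(y))J(x-y)\,dy\,dx\le\int_Ef\le\int_{E^\#}f^\# .
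\]
For $F\subset G$ put $P(F,G)=\int_F\int_{G^c}J(x-y)\,dy\,dx$. The double integral above equals $\int_0^\infty P(E\cap F_l,E\cup F_l)\,dl$, where $F_l=\{w>l\}$. We have $P(F,G)\ge P(F^\#,G^\#)$. Indeed, for the integrable kernels $\min(J,n)$ this is the Riesz inequality, and we may let $n\to\infty$. Since $E$ and $F_l$ are nested, \eqref{fluxell} follows when $B_r=E^\#$.

Every other radius lies inside an interval $(r_1,r_2)$ on which $w^\#$ equals a constant $l$, and at whose finite endpoints \eqref{fluxell} is known. If $r_2=\infty$, then $l=0$, and the left-hand side of \eqref{fluxell} is nonincreasing for $r\ge r_1$. If $r_2<\infty$, then
\[
\Phi_r[w^\#]=\int_{B_{r_1}\cup B_{r_2}^c}|w^\#-l|\,\omega_r\,dx\qquad\text{for } r_1\le r\le r_2 .
\]
The derivative of $\omega_r(x)$ with respect to $|B_r|$ is minus the first expression in \eqref{mean} if $|x|<r$, and the second expression if $|x|>r$. In both cases it increases with $r$. Hence the left-hand side of \eqref{fluxell} is a convex function of $|B_r|$ on the interval, while the right-hand side is concave. This proves \eqref{fluxell}. Summing over the time steps and using lower semicontinuity we get \eqref{fluxpar}.
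\end{proof}

\section{Failure of the comparison for nonlinear diffusivities}

\begin{definition}
A rearranged function $v_0\in X$, $v_0\not\equiv0$, is a \emph{worst case} for \eqref{eq} if $S_tu_0\prec S_tv_0$ for all $t>0$ and all $u_0\in X$ with $u_0^\#=v_0$.
\end{definition}

Thus \eqref{comp} says that every rearranged datum is a worst case. We test this with rapidly oscillating rearrangements. Suppose that $f_n\in X$ are uniformly bounded, coincide outside a fixed ball, and converge weakly to $f$. By Rellich's theorem they converge in $H^*$, so that (S2) gives
\begin{equation}\label{mix}
S_tf_n\to S_tf\quad\text{in } H^*,\qquad\text{for every } t>0 .
\end{equation}

\begin{lemma}\label{lem.two}
Let $v_0\in X$ and $\varphi\in H$ be rearranged, with $L\varphi$ continuous, bounded and integrable. Assume that $\int\varphi\,S_tu_0\le\int\varphi\,S_tv_0$ for all $t>0$ whenever $u_0^\#=v_0$. Let $x\ne y$ be continuity points of $v_0$, with values $a$ and $b$, and suppose that $\varphi$ equals the same constant near both points. Then, for $0<\lambda<1$,
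\begin{equation}\label{two}
\big[A(a-\lambda(a-b))-A(a)\big]L\varphi(x)+\big[A(b+\lambda(a-b))-A(b)\big]L\varphi(y)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a small ball centred at $x$, and $\xi=y-x$. Choose sets $E_n\subset B$ with $\chi_{E_n}\rightharpoonup\lambda\chi_B$. Let $f_n$ be obtained from $v_0$ by exchanging, by translation, its values on $E_n$ and on $E_n+\xi$. Then $f_n^\#=v_0$. The weak limit $f$ equals $(1-\lambda)v_0+\lambda v_0(\cdot+\xi)$ on $B$, equals $(1-\lambda)v_0+\lambda v_0(\cdot-\xi)$ on $B+\xi$, and equals $v_0$ elsewhere.

By \eqref{mix} we have $\int\varphi\,S_tf\le\int\varphi\,S_tv_0$ for $t>0$, and equality holds at $t=0$. Differentiating at $t=0$ by means of \eqref{weak} gives $\int(A(f)-A(v_0))L\varphi\ge0$. We divide by $|B|$ and shrink $B$ to its centre.
\end{proof}

If $v_0$ is a worst case, the hypothesis on the integrals holds for every rearranged $\varphi\in C_c^\infty$.

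\begin{theorem}\label{thm.linear}
Let $A$ be a diffusivity. The comparison \eqref{comp} holds for all solutions of \eqref{eq} with data in $X$ if and only if $A$ is linear.
\end{theorem}

\begin{proof}
If $A$ is linear, $S_t$ is the convolution with a rearranged kernel, and \eqref{comp} is the Riesz inequality.

Conversely, let $a>b\ge0$ and $v_0=a\chi_{B_1}+b\chi_{B_2\setminus B_1}$. Let $\varphi\in C_c^\infty$ be rearranged, nonzero, and constant near the unit sphere. We take $\lambda=1/2$ in \eqref{two} and let $x,y\to e$ from opposite sides of the sphere. This gives
\begin{equation}\label{mid}
\Big[2A\Big(\frac{a+b}2\Big)-A(a)-A(b)\Big]\,L\varphi(e)\ge0 .
\end{equation}
If $\varphi$ is constant on $B_2$, then $L\varphi(e)>0$, so $A$ is concave. If $\varphi$ is supported in $B_{1/2}$, then $L\varphi(e)<0$, so $A$ is convex.
\end{proof}

For concave $A$ the failure takes place on small balls, and so it affects the smoothing estimates directly.

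\begin{theorem}[Failure in the uniform norm]\label{thm.sup}
{\rm (i)} Let $A$ be concave and not linear on $[0,a]$. There are a bounded set $E$ with $|E|=|B_1|$ and a time $t>0$ such that
\[
\|S_t(a\chi_E)\|_\infty>\|S_t(a\chi_{B_1})\|_\infty .
\]
{\rm (ii)} Given $C\ge1$, let $A(u)=u^m$ with $m>0$ small enough. There are a bounded set $E$ with $|E|=|B_1|$ and a time $t>0$ such that $\|S_t\chi_E\|_\infty>\|S_{t/C}\chi_{B_1}\|_\infty$.
\end{theorem}

\begin{proof}
Put $v_0=a\chi_{B_1}$ and $v(t)=S_tv_0$. Let $f$ be compactly supported, with $0\le f\le a$, $\int f=\int v_0$, and $f=a$ near the origin. Define
\[
d(f)=\int\big(A(a)-A(f(y))\big)J(y)\,dy .
\]

\noindent{\sc Step 1.} Let $\varphi\ge0$ be a radial mollifier supported near the origin. By \eqref{weak},
\[
\|S_tf\|_\infty\ge\int\varphi\,S_tf=a-t\int\big(A(a)-A(f)\big)(J*\varphi)+o(t) .
\]
Shrinking the support of $\varphi$ we get $\|S_tf\|_\infty\ge a-t\,d(f)+o(t)$ as $t\to0$.

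\smallskip

\noindent{\sc Step 2.} We apply \eqref{fluxpar} to $v$, keep only the region $|y|>1$ in the flux, divide by $|B_r|$ and let $r\to0$. The result is
\[
\|v(t)\|_\infty+\int_0^t\int_{|y|>1}\big(A(\|v(s)\|_\infty)-A(v(y,s))\big)J(y)\,dy\,ds\le a .
\]
Since $v(s)\le a$ and $v(s)\to v_0$ in $L^1$, the inner integral tends to $d(v_0)$ as $s\to0$. Hence $\|v(t)\|_\infty\le a-t\,d(v_0)+o(t)$.

\smallskip

\noindent{\sc Step 3.} Suppose that $C\,d(f)<d(v_0)$. Then $\|S_tf\|_\infty>\|v(t/C)\|_\infty$ for some small $t$. Divide $\ren$ into cubes of side $1/n$, and in each cube $Q$ choose a subset of measure $a^{-1}\int_Qf$. The union $E_n$ has measure $|B_1|$, and $a\chi_{E_n}\rightharpoonup f$. By \eqref{mix},
\[
\liminf_{n\to\infty}\|S_t(a\chi_{E_n})\|_\infty\ge\|S_tf\|_\infty>\|v(t/C)\|_\infty .
\]

It remains to choose $f$. For (i), where $C=1$, let $f=a$ on $B_{1-\delta}$, let $f=a/2$ on the adjacent annulus of measure $2|B_1\setminus B_{1-\delta}|$, and let $f=0$ elsewhere. As $\delta\to0$,
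\[
d(v_0)-d(f)=\big(2A(a/2)-A(a)+o(1)\big)\,J(e)\,|B_1\setminus B_{1-\delta}|,
\]
which is positive for small $\delta$. For (ii), where $a=1$, let $f=\chi_{B_{1/2}}+\varepsilon\chi_{B_R\setminus B_{1/2}}$, with $R^\sigma>C$ and $\varepsilon\in(0,1)$ determined by the mass. As $m\to0$ we have $d(f)\to R^{-\sigma}d(v_0)$, and $d(v_0)$ does not depend on $m$.
\end{proof}

\begin{remark}
The difficulty can also be seen in the elliptic statement on which the parabolic one is based. For $Lw+B(w)=f$ and $LW+B(W)=f^\#$, with $B$ convex, it asserts that $w\prec W$, see \cite[Theorem 3.1]{VV2}. Take $B(w)=w+w^2$. Both $B(w)$ and $B(W)$ have integral $\int f$. Then $w\prec W$ would give $\int (w^\#)^2=\int w^\#W=\int W^2$, so that $w^\#=W$ for every $f$.
\end{remark}

\section{The worst cases of fast diffusion}

In this section $A(u)=u^m$. For $0<m<1$ we put
\[
\gamma=\frac{N+\sigma}{1-m} .
\]

\begin{definition}
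A rearranged function $v\in L^1_{loc}(\ren)$, $v\not\equiv0$, is \emph{flat} if $|x|^\gamma v(x)$ is nondecreasing in $|x|$.
\end{definition}

This is condition \eqref{flat0}. A flat function is positive and locally Lipschitz away from the origin, with $0\le-x\cdot\nabla v\le\gamma v$.

\begin{theorem}[Characterization of the worst cases]\label{thm.worst}
Let $m_c<m<1$ and let $v_0\in X$ be rearranged, $v_0\not\equiv0$. The following are equivalent.

\smallskip

\noindent{\rm (a)} $v_0$ is a worst case for \eqref{eq}.

\noindent{\rm (b)} $v_0$ is flat.

\noindent{\rm (c)} Every mild solution $u$ of an equation \eqref{eqK}--\eqref{hyp} with $u_0\prec v_0$ satisfies $u(t)\prec S_tv_0$ for all $t>0$.

\smallskip

\noindent If $m>1$, no datum is a worst case.
\end{theorem}

The proof is given at the end of the section, after two propositions.

\subsection{Comparison with a flat solution}

\begin{lemma}\label{lem.touch}
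Let $0<m<1$, let $u\in L^1_{loc}$ be rearranged and let $v$ be flat. If $Y(s)=\int_{B_s}(u-v)$ attains its maximum over $[0,\infty)$ at $r>0$, then $\Phi_r[u^m]\ge\Phi_r[v^m]$.
\end{lemma}

\begin{proof}
By maximality,
\begin{equation}\label{annuli}
\int_{s<|x|<r}(u-v)\ge0\ \text{ for } s<r,\qquad\int_{r<|x|<s}(u-v)\le0\ \text{ for } s>r .
\end{equation}
Put $k=v(r)>0$. Letting $s\to r$ we see that $u\ge k$ in $B_r$ and $u\le k$ outside. So we may use $l=A(k)$ in \eqref{flux} for both functions.

In $B_r$ put $\omega^n=\min(\omega_r,n)$. The weight $A'(u)\omega^n$ is bounded and nondecreasing in $|x|$, by \eqref{omega}. Concavity, \eqref{annuli} and the layer cake formula give
\[
\int_{B_r}(A(u)-A(v))\,\omega^n\ge\int_{B_r}(u-v)A'(u)\,\omega^n\ge0 .
\]
Letting $n\to\infty$ we get $\int_{B_r}(A(u)-A(k))\omega_r\ge\int_{B_r}(A(v)-A(k))\omega_r$.

Outside $B_r$ we use flatness. The weight
\[
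A'(v)\,\omega_r=m\,\big(|x|^\gamma v\big)^{m-1}\,|x|^{N+\sigma}\omega_r
\]
is nonincreasing, by \eqref{omega}. Define $\omega^n$ there by $A'(v)\omega^n=\min(A'(v)\omega_r,n)\chi_{B_n}$. Then
\[
\int_{B_r^c}(A(u)-A(v))\,\omega^n\le\int_{B_r^c}(u-v)A'(v)\,\omega^n\le0 .
\]
Since $\omega^n\uparrow\omega_r$, we get $\int_{B_r^c}(A(k)-A(u))\omega_r\ge\int_{B_r^c}(A(k)-A(v))\omega_r$. Adding the two inequalities ends the proof.
\end{proof}

In the next statement, a very weak solution is one that satisfies \eqref{weak}, integrated in time, for all $\varphi\in C_c^\infty$.

\begin{proposition}\label{prop.comp}
Let $0<m<1$, and let $v\in C([0,T];L^1_{loc}(\ren))$ be a very weak solution of \eqref{eq} such that $v(t)$ is flat for every $t\in[0,T]$. Let $u$ be a mild solution of \eqref{eqK}--\eqref{hyp} with $0\le u_0\in L^1$. If $u_0\prec v(0)$ and $\int u_0\le\int v(T)\le\infty$, then $u(t)\prec v(t)$ for $0\le t\le T$.
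\end{proposition}

\begin{proof}
Outside any ball $B_\delta$, the functions $v^m(t)$ are bounded and Lipschitz, uniformly in $t$, and $v$ is jointly continuous. We have
\[
\Phi_r[v^m(t)]=r^{N-\sigma}\int|v^m(rx,t)-v^m(re,t)|\,\omega_1(x)\,dx ,
\]
where $\omega_1(x)\le C\,|1-|x||^{-\sigma}$ and $\omega_1$ is integrable at infinity. Since $\sigma<2$, this flux is finite and continuous in $(r,t)\in(0,\infty)\times[0,T]$.

For rearranged $\varphi\in C_c^\infty$ we have $\int v^mL\varphi=\E(v^m,\varphi)$. To check this, truncate $J$ near the origin, and use dominated convergence on the left and monotone convergence on the right. Using \eqref{cake} and letting $\varphi\to\chi_{B_r}$, we find
\begin{equation}\label{fluxv}
\frac{d}{dt}\int_{B_r}v(t)=-\Phi_r[v^m(t)]\le0 .
\end{equation}

The function $Y(r,t)=\int_{B_r}(u^\#(t)-v(t))$ is continuous, with $Y(0,t)=0$ and $Y(r,0)\le0$. By \eqref{fluxv} we have $Y(r,t)\le\int u_0-\int_{B_r}v(T)$, and this bound has a nonpositive limit as $r\to\infty$. Suppose that $Y$ is positive somewhere. Then, for small $\varepsilon>0$, the function $Y-\varepsilon t$ attains its maximum at a point with $r>0$ and $t>0$. By \eqref{fluxpar} and \eqref{fluxv}, for small $h>0$,
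\[
\varepsilon h\le Y(r,t)-Y(r,t-h)\le\int_{t-h}^t\big(\Phi_r[v^m(s)]-\Phi_r[u^\#(s)^m]\big)\,ds .
\]
The first flux is continuous in $s$ and the second is lower semicontinuous. Letting $h\to0$ we get $\Phi_r[v^m(t)]\ge\Phi_r[u^\#(t)^m]+\varepsilon$. This contradicts Lemma \ref{lem.touch}.
\end{proof}

\subsection{Conservation of flatness}

Scaling and the comparison principle show that the monotonicity of $|x|^{\sigma/(1-m)}v$ is preserved by the flow. The larger exponent $\gamma$ produces an extra term, which the following inequality controls.

\begin{lemma}\label{lem.key}
Let $\sigma(\sigma+\kappa)\ge N^2$. Let $w$ be smooth, positive and rearranged. Assume that $Q=x\cdot\nabla w+\kappa w$ is nonnegative and vanishes at a point $x_0$. Then
\[
L(Q+Nw)(x_0)\le0 .
\]
\end{lemma}

\begin{proof}
Since $N>\sigma$ we have $\kappa>0$, and so $x_0\ne0$. By scaling we may assume that $|x_0|=1$ and $w(1)=1$. Put $G=Q+N(w-1)$. This function is radial, smooth and bounded, with $G(1)=0$.

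\smallskip

\noindent{\sc Step 1.} We use the radial form of $L$, compare \cite{FeVe}:
\begin{equation}\label{radial}
-LG(x_0)=|\partial B_1|\int_0^1D(s)\,\theta(s)\,ds,\qquad D(s)=G(s)s^{N-1}+G(1/s)s^{\sigma-1} .
\end{equation}
If $G'(1)=0$, the integral defining $LG(x_0)$ converges absolutely. Formula \eqref{radial} then follows from \eqref{mean} and the substitution $s\mapsto1/s$ outside the unit ball. For the function $s^{\sigma-N}-1$ both sides vanish. Subtracting a multiple of it gives the general case.

We have $D(s)=O((1-s)^2)$ near $s=1$, and $\theta$ is positive and increasing. Writing $\theta(s)=\theta(0)+\int_0^s\theta'$ and using Fubini's theorem, we see that it is enough to prove
\begin{equation}\label{tails}
\int_a^1D(s)\,ds\ge0\qquad\text{for } 0<a<1 .
\end{equation}

\noindent{\sc Step 2.} Let $0<s<1$. Since $Q\ge0$, we have $1\le w(s)\le s^{-\kappa}$ and $w(1/s)\ge s^\kappa$. Hence $G(1/s)\ge-N(1-s^\kappa)$. Moreover,
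\[
G(s)\ge\frac{Q}{w}+N\log w=\kappa+s^{1-N}\big(s^N\log w\big)' .
\]
Integrating, and using $\log w(a)\le-\kappa\log a$, we get
\[
\int_a^1G(s)s^{N-1}ds\ge\kappa\,\frac{1-a^N}{N}+\kappa\,a^N\log a=N\kappa\int_a^1s^{N-1}\log\frac1s\,ds .
\]
With $s=\exp(-y)$, these bounds give
\[
\int_a^1D(s)\,ds\ge N\int_0^{\log(1/a)}h(y)\,dy,\qquad h(y)=\kappa y\,\mathrm e^{-Ny}-\mathrm e^{-\sigma y}(1-\mathrm e^{-\kappa y}) .
\]

\noindent{\sc Step 3.} We can write
\[
h(y)=\kappa y\,\mathrm e^{-Ny}\Big[1-\int_0^1\mathrm e^{(N-\sigma-\kappa\lambda)y}\,d\lambda\Big] .
\]
The bracket is concave in $y$ and vanishes at $y=0$. So, once $h$ is negative, it stays negative. On the other hand,
\[
\int_0^\infty h(y)\,dy=\kappa\Big(\frac1{N^2}-\frac1{\sigma(\sigma+\kappa)}\Big)\ge0 .
\]
Therefore all the integrals $\int_0^yh$ are nonnegative, and \eqref{tails} follows.
\end{proof}

For $\kappa=m\gamma$ we have $\sigma+\kappa=(\sigma+mN)/(1-m)$. Hence
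\begin{equation}\label{crit}
\sigma(\sigma+m\gamma)\ge N^2\quad\Longleftrightarrow\quad m\ge m_c .
\end{equation}

\begin{proposition}\label{prop.inv}
Let $m_c\le m<1$. If $g\in X$ is flat, then $R_\tau g$ is flat for every $\tau>0$. If $m>m_c$, then $S_tg$ is flat for every $t>0$.
\end{proposition}

\begin{proof}
{\sc Step 1. Regularization.} For small $\varepsilon>0$, the function $\max\{\varepsilon,\min(g,g(\varepsilon e))\}$ is flat, constant near the origin, and equal to $\varepsilon$ outside a ball. We average its dilations against a smooth probability density concentrated near the identity. This gives flat functions $g_\varepsilon\ge\varepsilon$, uniformly bounded, such that $g_\varepsilon-\varepsilon\in C_c^\infty$ and $g_\varepsilon-\varepsilon\to g$ in $L^1$.

Let $v_\varepsilon-\varepsilon$ be the image of $g_\varepsilon-\varepsilon$ under the resolvent for the diffusivity $(u+\varepsilon)^m-\varepsilon^m$. Then $w=v_\varepsilon^m$ is rearranged, $w\ge\varepsilon^m$, and
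\begin{equation}\label{ell}
\tau Lw=g_\varepsilon-v_\varepsilon .
\end{equation}
The function $w-\varepsilon^m$ lies in $L^1\cap L^\infty$, and $v_\varepsilon-\varepsilon$ is a smooth function of it which vanishes at zero. Each use of \eqref{ell} gains $\sigma$ derivatives in $L^2$, so $w$ is smooth with bounded derivatives.

We claim that $\zeta=x\cdot\nabla w$ tends to zero at infinity. By monotonicity, $\int|\zeta|=N\int(w-\varepsilon^m)<\infty$. The identity $L(x\cdot\nabla w)=x\cdot\nabla Lw+\sigma Lw$ gives
\begin{equation}\label{zeta}
\tau L\zeta=x\cdot\nabla(g_\varepsilon-v_\varepsilon)+\sigma(g_\varepsilon-v_\varepsilon) .
\end{equation}
Thus $|(1+\tau L)\zeta|\le C|\zeta|+F$ with $F\in X$. The kernel of $(1+\tau L)^{-1}$ belongs to $L^q$ for $1\le q<N/(N-\sigma)$. Finitely many applications of Young's inequality show that $\zeta$ is bounded. Then $\zeta$ is the convolution of functions in $L^q$ and $L^{q'}$ with $1<q<\infty$, and the claim follows.

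\smallskip

\noindent{\sc Step 2. The maximum principle.} Let $\kappa=\sup(-\zeta/w)$, and suppose that $\kappa>m\gamma$. By Step 1 the supremum is attained at some point $x_0$. So $Q=\zeta+\kappa w$ is nonnegative and vanishes at $x_0$. At this point we have $x\cdot\nabla v_\varepsilon=-(\kappa/m)v_\varepsilon$ and $x\cdot\nabla g_\varepsilon\ge-\gamma g_\varepsilon$. Using \eqref{ell}, \eqref{zeta} and $N+\sigma=(1-m)\gamma$, we find at $x_0$
\begin{align*}
\tau L(Q+Nw)&=x\cdot\nabla(g_\varepsilon-v_\varepsilon)+(N+\sigma+\kappa)(g_\varepsilon-v_\varepsilon)\\
&\ge(\kappa-m\gamma)\Big(g_\varepsilon+\frac{1-m}{m}\,v_\varepsilon\Big)>0 .
\end{align*}
By \eqref{crit}, this contradicts Lemma \ref{lem.key}. Hence $\kappa\le m\gamma$, which means that $v_\varepsilon$ is flat.

\smallskip

\noindent{\sc Step 3. The limit.} The functions $v_\varepsilon-\varepsilon$ are rearranged and bounded in $L^1\cap L^\infty$. Testing \eqref{ell} with $v_\varepsilon^m-\varepsilon^m$ shows that these functions are bounded in $H$. Along a subsequence, $v_\varepsilon\to v\in X$ a.e. and $v_\varepsilon^m-\varepsilon^m\rightharpoonup v^m$ in $H$. The limit solves $v+\tau Lv^m=g$, so $v=R_\tau g$. It is nonzero, and therefore flat. By iteration and passage to the limit, $|x|^\gamma S_tg$ is nondecreasing. If $m>m_c$, then $S_tg\not\equiv0$ by conservation of mass.
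\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.worst}]
Propositions \ref{prop.inv} and \ref{prop.comp}, together with conservation of mass, show that (b) implies (c). Clearly (c) implies (a).

Assume (a). Let $0<|x|<|y|$ be continuity points of $v_0$, with values $a\ge b$. We must show that
\begin{equation}\label{nec}
|x|^{N+\sigma}a^{1-m}\le|y|^{N+\sigma}b^{1-m} ,
\end{equation}
and we may assume that $a>b$. In \eqref{two} we let $\varphi$ tend to the Dirac mass. Then $L\varphi\to-J$ away from the origin, and we get
\[
\big[(b+\lambda(a-b))^m-b^m\big]J(y)\le\big[a^m-(a-\lambda(a-b))^m\big]J(x) .
\]
Dividing by $\lambda$ and letting $\lambda\to0$, we find that $b>0$ and $b^{m-1}J(y)\le a^{m-1}J(x)$. This is \eqref{nec}.

Finally, let $m>1$ and suppose that $v_0$ is a worst case. Choose continuity points with $a>b$. Apply \eqref{two} with $\lambda=1/2$ to $\varphi(\cdot/R)$, where $\varphi\in C_c^\infty$ is rearranged and equals $1$ on $B_1$. We multiply by $R^\sigma$ and let $R\to\infty$. Since $L\varphi(0)>0$, we obtain $2A((a+b)/2)\ge A(a)+A(b)$, against strict convexity.
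\end{proof}

\section{Optimal smoothing and extinction estimates}

Let $A(u)=u^m$ with $0<m<1$, and put
\[
\widetilde p=\frac{N(1-m)}{\sigma},\qquad\beta_p=\frac{p}{N(m-1)+\sigma p},\qquad\alpha_p=\frac{N\beta_p}{p} .
\]
We recall three families of rearranged very weak solutions of \eqref{eq}.

For $m>m_c$ there is a unique fundamental solution $U_M$ with datum $M\delta$, see \cite{VBar}. It is continuous for $t>0$, has mass $M$, and increases with $M$. It is self-similar: $U_1=t^{-\alpha_1}F_1(xt^{-\beta_1})$.

For $p>\max(1,\widetilde p)$ let $V_{p,b}$ be the minimal solution with datum $b|x|^{-N/p}$. Minimal solutions are continuous in $L^1_{loc}$ and obey the comparison principle \cite[Theorems 3.1 and 3.2]{BV}. We have $V_{p,1}=t^{-\alpha_p}F_p(xt^{-\beta_p})$, where $F_p$ is bounded and behaves like $|x|^{-N/p}$ at infinity \cite[Section 5]{VV2}.

For $m<m_c$ we have $L|x|^{-m\sigma/(1-m)}=k\,|x|^{-\sigma/(1-m)}$ with an explicit constant $k>0$. This gives the solution of \cite[Section 6]{VV2},
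\[
W_T(x,t)=\big((1-m)k(T-t)\big)^{1/(1-m)}\,|x|^{-\sigma/(1-m)},\qquad0\le t<T .
\]

None of these facts depends on \eqref{comp}. For data which are not integrable, the solution of \eqref{eqK} means the increasing limit of the mild solutions with data $\min(u_0,n)\chi_{B_n}$.

\begin{theorem}\label{thm.opt}
Let $u$ be the solution of \eqref{eqK}--\eqref{hyp} with datum $u_0\ge0$.

\smallskip

\noindent{\rm (i)} If $m>m_c$ and $\int u_0=M$, then $u(t)\prec U_M(t)$. In particular,
\[
\|u(t)\|_\infty\le F_1(0)\,M^{\sigma\beta_1}t^{-\alpha_1} .
\]
{\rm (ii)} If $p>\max(1,\widetilde p)$ and $u_0\prec b|x|^{-N/p}$, then $u(t)\prec V_{p,b}(t)$. In particular,
\[
\|u(t)\|_\infty\le F_p(0)\,b^{\sigma\beta_p}t^{-\alpha_p} .
\]
{\rm (iii)} If $m<m_c$ and $u_0\prec b|x|^{-\sigma/(1-m)}$, then $u$ vanishes no later than
\[
T=\frac{b^{1-m}}{(1-m)k} ,
\]
and $u(t)\prec W_T(t)$ for $t<T$.
\end{theorem}

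For $K=J$ these are the estimates announced in \cite{VV2}, in our normalization. Equality holds for $U_M$, $V_{p,b}$ and $W_T$ respectively.

\begin{proof}
By monotone approximation we may assume that $u_0\in X$. The transformation $v\mapsto\lambda^{\sigma/(1-m)}v(\lambda x,t)$ preserves \eqref{eq}. It multiplies the data of $U_M$ and $V_{p,b}$ by $\lambda^{\sigma/(1-m)-N/p}$, where $p=1$ in the first case. The exponent is positive, so these solutions increase with $\lambda$. This means that $|x|^{\sigma/(1-m)}v$ is nondecreasing for $v=U_M$ and $v=V_{p,b}$. The same is obvious for $W_T$. Since $\sigma/(1-m)<\gamma$, all three solutions are flat.

The functions $V_{p,b}(t)$, and $W_T(t)$ for $t<T$, have infinite mass. So (ii) and (iii) follow from Proposition \ref{prop.comp}.

For (i), let $M'>M$ and define $r_0$ by $\|u_0\|_\infty|B_{r_0}|=M$. For small $\delta$ we have $\int_{B_{r_0}}U_{M'}(\delta)\ge M$. Since $U_{M'}(\delta)$ is rearranged,
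\[
\int_{B_r}U_{M'}(\delta)\ge\min\big(\|u_0\|_\infty|B_r|,\,M\big)\ge\int_{B_r}u_0^\#\qquad\text{for all } r .
\]
Proposition \ref{prop.comp} gives $u(t)\prec U_{M'}(t+\delta)$. We let $\delta\to0$ and then $M'\to M$.
\end{proof}

\section{Comparison of potentials for concave diffusivities}

We now look for a comparison which holds for all data. Let $\mathcal S$ be the cone of rearranged functions $\phi\in H$ which are superharmonic, in the sense that $\E(\phi,\eta)\ge0$ for all $0\le\eta\in H$. By density, it is enough to check this for $\eta\in C_c^\infty$. For $f,g\in X$ we write $f\preceq g$ if
\[
\int\phi\,f^\#\le\int\phi\,g^\#\qquad\text{for all }\phi\in\mathcal S .
\]
This relation is weaker than $f\prec g$. The cone $\mathcal S$ contains $L^{-1}g$ for every rearranged $g\in X$. It also contains the function $\phi_0$ obtained by convolving the equilibrium potential of $B_3$ with a rearranged mollifier supported in $B_1$. We have $\phi_0=1$ on $B_2$ and $L\phi_0\in C_c^\infty$.

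\begin{theorem}\label{thm.pot}
Let $A$ be concave, let $v_0\in X$ be rearranged, and let $u$ be a mild solution of \eqref{eqK}--\eqref{hyp} with $u_0\in X$. If $u_0\preceq v_0$, then $u(t)\preceq S_tv_0$ for all $t>0$.

Conversely, if $S_tu_0\preceq S_tu_0^\#$ for all $u_0\in X$ and $t>0$, then $A$ is concave.
\end{theorem}

\begin{proof}
For the converse we apply Lemma \ref{lem.two} with $\varphi=\phi_0$. This gives \eqref{mid}, with $L\phi_0(e)>0$.

For the direct statement it is enough to treat one time step. We argue by duality, a method used for local equations in \cite{ALT}. Let $f\preceq g$ with $g$ rearranged, let $u$ solve \eqref{res}, and let $v=R_\tau g$. The function $\xi=A(u^\#)-A(v)$ belongs to $H$, by \eqref{hyp} and the P\'olya--Szeg\H o inequality. With $B=A^{-1}$ and $B'$ its right derivative, we have
\[
u^\#-v=\rho\,\xi,\qquad\rho=\int_0^1B'\big(\lambda A(u^\#)+(1-\lambda)A(v)\big)\,d\lambda .
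\]
Since $B$ is convex, $\rho$ is bounded and rearranged. Also $\int\rho\,\xi^2=\int(u^\#-v)\xi<\infty$.

Fix $\phi\in\mathcal S$, and let $\psi$ be the unique minimizer in $H$ of the strictly convex, coercive functional
\[
\mathcal J(\psi)=\tau\,\E(\psi,\psi)+\int\rho\,(\phi-\psi)_+^2 ,
\]
which is finite at $\phi$. We claim that $\psi\in\mathcal S$.

First, $\mathcal J(|\psi|)\le\mathcal J(\psi)$, so $\psi\ge0$. Next,
\[
\int\rho\,(\phi-\psi)_+^2=\int_0^\infty\int_{\{\psi\le l\}}2\rho\,(\phi-l)_+\,dx\,dl .
\]
For each $l>0$ the function $\rho\,(\phi-l)_+$ is integrable and rearranged. So the inner integral does not increase when $\psi$ is replaced by $\psi^\#$. Hence $\mathcal J(\psi^\#)\le\mathcal J(\psi)$, and $\psi$ is rearranged.

Now put $\eta=(\psi-\phi)_+$. Since $\phi$ is superharmonic, $\E(\psi,\eta)\ge\E(\psi-\phi,\eta)\ge\E(\eta,\eta)$. Therefore $\mathcal J(\psi-\eta)\le\mathcal J(\psi)-\tau\E(\eta,\eta)$, and so $\psi\le\phi$. The Euler--Lagrange equation is then
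\begin{equation}\label{EL}
\tau\,\E(\psi,\eta)=\int\rho\,(\phi-\psi)\,\eta\qquad\text{for all }\eta\in H\text{ with }\int\rho\,\eta^2<\infty .
\end{equation}
It shows that $\psi$ is superharmonic, and the claim is proved.

We integrate \eqref{fluxell} over the level sets of $\psi$, use \eqref{cake}, and subtract the equation of $v$ tested with $\psi$. This gives
\[
\int\psi\,(u^\#-v)+\tau\,\E(\xi,\psi)\le\int\psi\,(f^\#-g)\le0 .
\]
By \eqref{EL}, $\tau\E(\xi,\psi)=\int(\phi-\psi)(u^\#-v)$. Hence $\int\phi\,(u^\#-v)\le0$, that is, $u\preceq v$. We iterate and let $\tau\to0$. The inequality passes to the limit because the approximations converge in every $L^q$, $q<\infty$.
\end{proof}

\begin{corollary}
Let $A$ be concave, let $u$ solve \eqref{eqK}--\eqref{hyp} with $u_0\in X$, and let $v(t)=S_tu_0^\#$. Then, for all $t>0$,
\[
L^{-1}u(t)\prec L^{-1}v(t),\qquad\|u(t)\|_{H^*}\le\|v(t)\|_{H^*},\qquad\int u(t)\le\int v(t) .
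\]
In particular, the extinction time of $u$ is at most that of $v$.
\end{corollary}

\begin{proof}
For every set $E$ of finite measure, the Riesz inequality and Theorem \ref{thm.pot} give
\[
\int_EL^{-1}u\le\int u^\#L^{-1}\chi_{E^\#}\le\int v\,L^{-1}\chi_{E^\#}=\int_{E^\#}L^{-1}v .
\]
In the same way, $\int uL^{-1}u\le\int u^\#L^{-1}u^\#\le\int vL^{-1}u^\#\le\int vL^{-1}v$. For the masses we test with $\phi_0(x/R)$ and let $R\to\infty$.
\end{proof}

\section{Comparison for arbitrary diffusivities}

By Theorem \ref{thm.sup}(ii), no inequality $u(\cdot,t)\prec v(\cdot/C,t/C)$, with $v(t)=S_tu_0^\#$, can hold with $C$ independent of $A$. We obtain a principle valid for every $A$ by using a radial model without long jumps.

Fix $\varrho>1$. For $j\in\mathbb Z$ put $r_j=\varrho^j$, $\Omega_j=B_{r_j}\setminus B_{r_{j-1}}$ and
\[
c_j=\int_{B_{r_{j-1}}}\int_{B_{r_{j+1}}^c}J(x-y)\,dy\,dx=c_0\,\varrho^{j(N-\sigma)} .
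\]
For step functions $z=\sum z_j\chi_{\Omega_j}$ we consider the equation
\begin{equation}\label{chain}
|\Omega_j|\,z_j'=c_{j-1}\big(A(z_{j-1})-A(z_j)\big)-c_j\big(A(z_j)-A(z_{j+1})\big) .
\end{equation}
It is a finite volume version of the local equation $z_t=c\,\mathrm{div}(|x|^{2-\sigma}\nabla A(z))$, which has the same scaling as \eqref{eq}. Mild solutions are constructed as in Section \ref{sec.mild}, with the form $\sum c_j(w_j-w_{j+1})^2$ on the sequences of finite energy that tend to zero as $j\to+\infty$.

\begin{theorem}\label{thm.chain}
Let $A$ be any diffusivity, and let $u$ be a mild solution of \eqref{eqK}--\eqref{hyp} with $u_0\in X$. Let $z$ be the mild solution of \eqref{chain} such that $z_j(0)$ is the mean of $u_0^\#$ on $\Omega_j$. Then
\[
\int_{B_{r_j}}u^\#(t)\le\int_{B_{r_j}}z(t)\qquad\text{for all } j\in\mathbb Z,\ t>0 .
\]
Consequently $u(\cdot,t)\prec z(\cdot/\varrho,t)$, and $\|u(t)\|_q\le\varrho^{N/q}\|z(t)\|_q$ for $1\le q\le\infty$.
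\end{theorem}

\begin{proof}
Again it is enough to treat one time step. Let $u$ solve \eqref{res}. Let $g\in X$ be a step function with $\int_{B_{r_j}}f^\#\le\int_{B_{r_j}}g$ for all $j$, and let $z\in X$ be its image under the resolvent of \eqref{chain}. Testing with $\chi_{B_{r_j}}$ gives
\[
\int_{B_{r_j}}z+\tau c_j\big(A(z_j)-A(z_{j+1})\big)=\int_{B_{r_j}}g .
\]
Let $\bar u_j$ be the mean of $u^\#$ on $\Omega_j$. We have $u^\#\ge\bar u_j$ in $B_{r_{j-1}}$, and $u^\#\le\bar u_{j+1}$ outside $B_{r_{j+1}}$. Keeping only the jumps between these two regions, we get
\[
\Phi_{r_j}[A(u^\#)]\ge c_j\big(A(\bar u_j)-A(\bar u_{j+1})\big) .
\]
Put $Y_j=\int_{B_{r_j}}(u^\#-z)$ and $d_j=A(\bar u_j)-A(z_j)$. Then \eqref{fluxell} gives
\[
Y_j\le\tau c_j\,(d_{j+1}-d_j) .
\]
Note that $d_j$ has the sign of $Y_j-Y_{j-1}$.

Suppose that some $Y_j$ is positive. Since $Y_j\to0$ as $j\to-\infty$, there is an index with $Y_j>0$ and $d_j>0$. Then $d_{j+1}>d_j$ and $Y_{j+1}>Y_j$. By induction $d_i>d_j>0$ for all $i>j$. This is impossible, because $\bar u_i\to0$. The first assertion follows.

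Finally, $\bar u=\sum\bar u_j\chi_{\Omega_j}$ is rearranged. The integrals of $\bar u$ and $z$ over $B_r$ are affine in $|B_r|$ between consecutive radii, so $\bar u\prec z$. Since $u^\#(x)\le\bar u(x/\varrho)$, the proof is complete.
\end{proof}

\section{Extensions and open problems}

\noindent$\bullet$ {\bf The subcritical range.} The necessity of flatness in Theorem \ref{thm.worst}, and Proposition \ref{prop.comp}, hold for all $0<m<1$. For $m\le m_c$ we have not characterized the worst cases in terms of the initial datum.

\smallskip

\noindent$\bullet$ {\bf Other concave diffusivities.} For a concave $A$ which is $C^1$ on $(0,\infty)$, the role of flatness is played by the condition that $|x|^{-N-\sigma}A'(v)$ be nonincreasing. It would be useful to know for which $A$ the fundamental solution has this property.

\smallskip

\noindent$\bullet$ {\bf The porous medium range.} For $m>1$, Theorem \ref{thm.worst} shows that no datum in $X$ is a worst case, and Theorem \ref{thm.chain} provides a comparison. The value of the best smoothing constant in this range is not determined here.

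\end{document}
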